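\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Affine-equivariant Mean Estimation by Peeling Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Cherapanamjeri showed that an affine-equivariant estimator can recover
a mean in $\R^d$ to Mahalanobis error
$O(\sqrt{d\log(1/\delta)/n}+\sqrt{d\eta})$ from $n$ samples, an $\eta$ fraction
of them corrupted, assuming only a finite covariance. Their proof combines
bucketing, Helly's theorem, truncation, and Bousquet's concentration inequality.
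We give a short, elementary proof that needs none of these. The estimator
repeatedly deletes the vertices of the largest simplex spanned by the data and
then averages what is left. A counting argument accounts for the outliers, and a
stopping rule accounts for the heavy tails. A small variant of the estimator
runs in polynomial time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An estimate of location should withstand outliers, and it should not depend on
the coordinates in which the data were recorded. On the line, the trimmed mean
meets both demands. In higher dimensions it is less clear what to trim: for
heavy-tailed data the covariance, which would say how far out a point lies, may
be impossible to estimate.

We consider the following problem. Points $X_1,\dots,X_n\in\R^d$ are drawn
independently from a distribution with unknown mean $\mu$ and unknown covariance
$\Sigma\succ0$. After seeing them, an adversary produces an
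\emph{$\eta$-corruption}: any sequence $Y=(Y_1,\dots,Y_n)$ with $Y_i\ne X_i$ for
at most $\eta n$ indices. The estimator $\hmu$ receives $Y$, and its error is
measured in the Mahalanobis norm $\norm{x}_\Sigma=\norm{\Sigma^{-1/2}x}$. It is
\emph{affine-equivariant} if $\hmu(TY_1,\dots,TY_n)=T\hmu(Y)$ for every
invertible affine map $T$. We give a new proof of the main theorem of Chen and
Cherapanamjeri \cite[Theorem 1.1]{CC23}:

\begin{theorem}
\label{thm:main}
Let $n,d\in\N$, $\delta\in(0,1)$ and $\eta\in[0,1/(6d)]$, with
$n\ge36\,d\log(2/\delta)$. There is an affine-equivariant estimator $\hmu$,
depending only on these parameters, with the following property. If
$X_1,\dots,X_n$ are i.i.d.\ with mean $\mu$ and covariance $\Sigma$, then with
probability at least $1-\delta$, every $\eta$-corruption $Y$ satisfies
\[
  \norm{\hmu(Y)-\mu}_\Sigma
  \le 160\left(\sqrt{\frac{d\log(2/\delta)}{n}}+\sqrt{d\eta}\right).
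\]
\end{theorem}

The statement in \cite{CC23} has unspecified constants and $\log(1/\delta)$ in
place of $\log(2/\delta)$. These logarithms are within a factor of two for
$\delta\le1/2$, and within a constant factor whenever $\delta$ is bounded away
from $1$. As $\delta\to1$ the adjustment is necessary, as we check at the end of
Section~\ref{sec:ub}. Chen and Cherapanamjeri also prove lower bounds that match
this rate up to a $\sqrt{\log d}$ factor when $\delta$ is polynomially small in
$d$. We do not revisit those.

The only earlier proof that we know is the original one. It first averages the
data in buckets. To the bucket means it attaches one slab for every direction
and every large subset, shows by Helly's theorem that these slabs intersect, and
returns the centroid of the intersection. The error is bounded by truncating the
projections and applying Bousquet's form of Talagrand's inequality \cite{Bou02}.

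Our estimator is the ordinary mean of a subset of the data, so its existence and
equivariance are immediate. The proof has two parts. The first is deterministic:
the absolute value of any affine function at the estimate is essentially at most
its average absolute value over the clean points. The second bounds that average
after a few points are set aside. Its only tail bound is Doob's maximal
inequality. We keep one step from \cite{CC23}, the standard bound on an expected
supremum by symmetrization and contraction, and include its short proof.

\paragraph{Notation:} We write $[n]=\{1,\dots,n\}$, $\norm{\cdot}$ for the
Euclidean norm, and $\log$ for the natural logarithm. Maxima over vectors $u,v$
are taken over the closed unit ball of $\R^d$.

\medskip
Section~\ref{sec:rel} gives the sources of the ideas we use, and
Section~\ref{sec:int} explains informally how they fit together. The proof
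occupies Sections~\ref{sec:alg} and~\ref{sec:ub}, with two textbook facts
recorded in Appendix~\ref{sec:aux}.

\section{Related Work}
\label{sec:rel}

\paragraph{Trimming and Peeling:} Classical affine-equivariant ways to trim a
sample include peeling convex hulls \cite{Bar76} and peeling enclosing
ellipsoids \cite{Tit78}. Donoho and Gasko \cite{DG92} showed that several
procedures which reject points and average the rest have breakdown point at most
$1/(d+1)$. This is compatible with the range of $\eta$ in
Theorem~\ref{thm:main}. In computational geometry, Agarwal, Har-Peled and Yu
\cite{AHY06} obtain robustness by peeling disjoint coresets, so that a few
outliers cannot touch every layer. Our counting argument adapts this idea by
assigning a separate clean layer to each surviving outlier.

\paragraph{Largest Simplices:} A basis of maximal determinant represents every
other vector with coefficients in $[-1,1]$. This is the classical argument
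behind Auerbach's lemma. Awerbuch and Kleinberg \cite{AK08} call such bases
\emph{barycentric spanners} and find approximate ones by local search. Our
polynomial-time variant uses their method.

\paragraph{Heavy-tailed Estimation:} For Euclidean error, Lugosi and Mendelson
attained the optimal rate \cite{LM19}, and later did so under contamination with
a multivariate trimmed mean \cite{LM21}. Those estimators are not
affine-equivariant. The strategy of finding a large well-behaved subset of the
sample and treating the rest as corrupted appears in \cite{SCV18,DKP20}. To find
our subset we restart a process each time it crosses a threshold, a device
familiar from Hoffmann-J{\o}rgensen's inequality \cite{HJ74}.

\section{Intuition}
\label{sec:int}

On the line, the trimmed mean deletes the smallest and the largest point $m$
times. It works because every survivor lies between the two points of every
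deleted pair. In $\R^d$ we delete the vertices of a largest simplex instead.
This simplex need not contain the survivors, but their barycentric coordinates
lie in $[-1,1]$, and that suffices. For any affine function $f$, a surviving
outlier adds no more to $\sum_i|f(Y_i)|$ than was removed with any one simplex.

Suppose that a fraction $\kappa\approx dm/n$ of the data is deleted, and pretend
that clean sample averages equal their expectations. The comparison above then
gives $(1-\kappa)|f(\hmu)|\le\E|f(X)|$. For $\mu=0$, $\Sigma=I$ and
$f(x)=a+\inp{v}{x}$, with $v$ the direction of $\hmu$, we obtain
\[
  (1-\kappa)(a+\norm{\hmu})\le\sqrt{a^2+1}\le a+\frac1{2a}.
\]
The choice $a=\kappa^{-1/2}$ yields $\norm{\hmu}=O(\sqrt\kappa)$. The offset $a$
thus does the job that bucketing does in \cite{CC23}. In an actual sample, one
huge clean point can spoil the averages. We show that it is enough to count
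$O(\log(1/\delta))$ clean points as outliers. Hence
$m\approx\eta n+\log(1/\delta)$, and $\sqrt\kappa$ is the desired rate.

\section{Algorithm}
\label{sec:alg}

\begin{algorithm}[H]
\caption{Simplex-trimmed Mean}
\label{alg:peel}
\begin{algorithmic}[1]
\STATE \textbf{Input:} Points $y_1,\dots,y_n\in\R^d$ and an integer $m\ge1$ with
  $\kappa:=(d+1)m/n<1$
\STATE $R\gets[n]$
\FOR{$j=1,\dots,m$}
\STATE Let $p$ be the dimension of the affine hull of $\{y_i:i\in R\}$
\STATE Let $B_j\subseteq R$ be a set of $p+1$ indices whose points span a
  simplex of largest $p$-volume
\STATE $R\gets R\setminus B_j$
\ENDFOR
\STATE \textbf{Return:} $\hmu=|R|^{-1}\sum_{i\in R}y_i$
\end{algorithmic}
\end{algorithm}

Ties are broken by the lexicographic order of the index sets, and a point has
$0$-volume one. From now on $R$ denotes the final set, so
$|R|\ge(1-\kappa)n>0$. For $d=1$, the output is the usual trimmed mean.

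\begin{theorem}
\label{thm:peel}
Algorithm~\ref{alg:peel} is affine-equivariant. For every affine function
$f:\R^d\to\R$ and every $G\subseteq[n]$ that omits at most $m$ indices,
\[
  (1-\kappa)\,|f(\hmu)|\le\frac1n\sum_{i\in G}|f(y_i)|.
\]
\end{theorem}

\begin{proof}
An invertible affine map scales all $p$-volumes within a $p$-dimensional affine
subspace by the same positive factor. It therefore leaves $R$ unchanged, which
proves equivariance.

Let $i\in R$ and $j\in[m]$. Since $y_i$ was available in round $j$, we can write
$y_i=\sum_{b\in B_j}c_by_b$ with $\sum_bc_b=1$. Replacing the vertex $y_b$ by
$y_i$ multiplies the volume of the simplex by $|c_b|$, so maximality forces
$|c_b|\le1$. Hence
\begin{equation}
\label{eq:charge}
  |f(y_i)|\le\sum_{b\in B_j}|f(y_b)|.
\end{equation}
Let $s=|R\setminus G|$. At most $m-s$ indices outside $G$ were deleted, so at
least $s$ of the $m$ disjoint sets $B_j$ lie entirely in $G\setminus R$. Apply
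\eqref{eq:charge} to each $i\in R\setminus G$, using a different one of these
sets each time. This gives
\[
  |R|\,|f(\hmu)|\le\sum_{i\in R}|f(y_i)|
  \le\sum_{i\in R\cap G}|f(y_i)|+\sum_{i\in G\setminus R}|f(y_i)|
  =\sum_{i\in G}|f(y_i)|. \qedhere
\]
\end{proof}

\section{Theoretical Guarantees}
\label{sec:ub}

It remains to find a set $G$ for which the right side of
Theorem~\ref{thm:peel} is small. This set is used only in the analysis.

\begin{lemma}
\label{lem:good}
Let $X_1,\dots,X_n$ be i.i.d.\ with mean $0$ and covariance $I$, and let $a>0$
and $r\in[n]$. With probability at least $1-2^{-r}$, some $G\subseteq[n]$
omitting at most $2r$ indices satisfies
\[
  \max_v\frac1n\sum_{i\in G}|a+\inp{v}{X_i}|
  \le a+\frac8a+32\sqrt{\frac{dr}{n}}.
\]
\end{lemma}

\begin{proof}
Extend the sample to an infinite i.i.d.\ sequence. Let $\phi(t)=|a+t|-a$, and
for finite $J\subset\N$ put
\[
  F(J)=\max_v\sum_{i\in J}\phi(\inp{v}{X_i}).
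\]
The function $F$ is nonnegative (take $v=0$) and subadditive over disjoint sets.
For $\norm{v}\le1$, the Jensen and Cauchy--Schwarz inequalities give
\[
  0\le\E\,\phi(\inp{v}{X_1})\le\sqrt{a^2+1}-a\le\frac1{2a}.
\]
By the lower bound, $F([j])$ is a maximum of submartingales in $j$, and so is a
submartingale. By the upper bound and Lemma~\ref{lem:sym}, with
$\ell=\lfloor n/r\rfloor$,
\[
  \E F([\ell])\le\frac{\ell}{2a}+2\sqrt{d\ell}=:\lambda.
\]
Let $\tau$ be the first $j\le n$ with $F([j])>8\lambda$, or $n+1$ if there is
none. Doob's inequality (Theorem~\ref{thm:doob}) gives
$\Pr\{\tau\le n/r\}\le1/8$.

Call $\{1,\dots,\tau\}$ the first \emph{block}. Apply the same rule afresh to
$X_{\tau+1},X_{\tau+2},\dots$ to get the second block, and so on. Since $\tau$
is a stopping time, the block lengths are independent copies of $\tau$. If the
first $2r$ blocks fail to cover $[n]$, then at least $r$ of them have length at
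most $n/r$. This has probability at most $\binom{2r}{r}8^{-r}\le2^{-r}$.

If they do cover $[n]$, form $G$ by removing from $[n]$ the last index of each
of these blocks. Then $G$ meets each of them in a proper initial segment,
possibly empty, on which $F\le8\lambda$. Therefore
\[
  \max_v\sum_{i\in G}|a+\inp{v}{X_i}|=a|G|+F(G)
  \le an+16r\lambda\le an+\frac{8n}{a}+32\sqrt{drn}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:peel} on $Y$ with $m=\lfloor\eta n\rfloor+2r$, where
$r=\lceil\log_2(1/\delta)\rceil\le\frac32\log(2/\delta)$. Then
\begin{equation}
\label{eq:kappa}
  \frac{2dr}{n}\le\kappa\le2d\eta+\frac{6d\log(2/\delta)}{n}\le\frac12.
\end{equation}
By equivariance we may assume that $\mu=0$ and $\Sigma=I$. With probability at
least $1-\delta$, Lemma~\ref{lem:good} provides a set $G$ for
$a=\kappa^{-1/2}$. For any $\eta$-corruption $Y$, the set
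$G'=\{i\in G:Y_i=X_i\}$ omits at most $m$ indices. Choose a unit vector $v$ with
$\inp{v}{\hmu}=\norm{\hmu}$, and apply Theorem~\ref{thm:peel} to $G'$ and
$f(x)=a+\inp{v}{x}$:
\[
  (1-\kappa)(a+\norm{\hmu})\le\frac1n\sum_{i\in G'}|a+\inp{v}{X_i}|
  \le a+\frac8a+32\sqrt{\frac\kappa2}.
\]
Subtracting $(1-\kappa)a$ from both sides leaves
\begin{equation}
\label{eq:final}
  (1-\kappa)\norm{\hmu}\le(1+8+16\sqrt2)\sqrt\kappa\le32\sqrt\kappa.
\end{equation}
The theorem now follows from \eqref{eq:kappa}, as $64\sqrt6<160$.
\end{proof}

We end with three remarks, none of which is needed for the proof.

\paragraph{The range of $\eta$:} The derivation of \eqref{eq:final} works
whenever $\kappa<1$. So the same estimator handles $\eta\le c/(d+1)$ for any
$c<1$, with constants depending on $c$. This extension is also remarked on in
\cite{CC23}.

\paragraph{The range of $\delta$:} Theorem~\ref{thm:main} cannot hold with
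$\log(1/\delta)$ for all $\delta\in(0,1)$, whatever the constants. Take $d=3$,
$\eta=0$ and standard Gaussian data with sample mean $\bar X$. An equivariant
estimator equals $\bar X+\hmu(X_1-\bar X,\dots,X_n-\bar X)$. The two summands
are independent, so the estimator has density at most $(n/2\pi)^{3/2}$. Its
error is therefore at most $C\sqrt{\log(1/\delta)/n}$ with probability only
$O(\log^{3/2}(1/\delta))$, which is $o(1-\delta)$ as $\delta\to1$.

\paragraph{Running time:} Approximately largest simplices suffice. In each
round, start from the lexicographically first affine basis of the remaining
points. As in \cite{AK08}, while some remaining point has a barycentric
coordinate with $|c_b|>2$, swap it in for $y_b$, taking the first such pair of
indices. These choices are affine-invariant. For rational input, after clearing
denominators, the square of $p!$ times the volume is a Gram determinant, and
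hence a positive integer with polynomially many bits. Each swap at least doubles
the volume, so the search takes polynomial time.

Now \eqref{eq:charge} holds with a factor of $2$ on the right. To compensate,
run $2m$ rounds. At least $2m-(m-s)\ge2s$ of the sets $B_j$ then lie in
$G\setminus R$. Assigning two of them to each $i\in R\setminus G$ and averaging
the two bounds proves Theorem~\ref{thm:peel} with $\kappa=2(d+1)m/n$. If
$n\ge72\,d\log(2/\delta)$, then $\kappa\le5/6$. Thus \eqref{eq:final} gives
Theorem~\ref{thm:main}, with larger constants, for a deterministic
polynomial-time estimator.

\appendix
\section{Auxiliary Results}
\label{sec:aux}

The proof uses two standard facts. One is Doob's maximal inequality.

\begin{theorem}[\cite{Doo53}]
\label{thm:doob}
If $M_1,\dots,M_\ell$ is a nonnegative submartingale and $t>0$, then
$\Pr\{\max_{j\le\ell}M_j\ge t\}\le\E M_\ell/t$.
\end{theorem}

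The other is the usual consequence of symmetrization and contraction
\cite{LT91}, given here with its usual proof.

\begin{lemma}
\label{lem:sym}
If $X_1,\dots,X_\ell\in\R^d$ are i.i.d.\ with $\E\norm{X_1}^2=d$, and
$\phi:\R\to\R$ is $1$-Lipschitz, then
\[
  \E\max_v\sum_{i=1}^{\ell}
  \bigl(\phi(\inp{v}{X_i})-\E\,\phi(\inp{v}{X_i})\bigr)\le2\sqrt{d\ell}.
\]
\end{lemma}

\begin{proof}
Take an independent copy $(X_i')$ of the sample and independent uniform signs
$\varepsilon_i$. By Jensen's inequality and symmetry, the left side is at most
\[
  \E\max_v\sum_i\varepsilon_i\bigl(\phi(\inp{v}{X_i})-\phi(\inp{v}{X_i'})\bigr)
  \le2\,\E\max_v\sum_i\varepsilon_i\phi(\inp{v}{X_i}).
\]
We remove $\phi$ from one term at a time. Condition on everything except
$\varepsilon_i$, and let $A(v)$ be the sum of the other terms. Twice the
conditional expectation of the maximum is
\[
  \max_{u,v}\bigl[A(u)+A(v)+\phi(\inp{u}{X_i})-\phi(\inp{v}{X_i})\bigr]
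  \le\max_{u,v}\bigl[A(u)+A(v)+|\inp{u-v}{X_i}|\bigr].
\]
Since $u$ and $v$ may be exchanged, the absolute value can be dropped. The
result is the left side with $\phi$ replaced by the identity. After $\ell$ such
steps we reach
$2\,\E\norm{\sum_i\varepsilon_iX_i}
 \le2(\sum_i\E\norm{X_i}^2)^{1/2}=2\sqrt{d\ell}$.
\end{proof}

\end{document}
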